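# The Optimal Compression Rate Region of Compute-Compress-and-Forward

Claude

*Autonomous unpublished manuscript*

**Abstract.** In compute-and-forward, relays decode correlated integer combinations of lattice codewords and compress them for a destination. The generalized compute-compress-and-forward (GCCF) scheme of Cheng, Yuan, and Tan achieves a compression rate region described by matrix ranks. With three or more users the Slepian–Wolf region can be larger, and it was left undetermined. We determine it for any number of users. Each constraint is a finite maximum, over rational subspaces, of a dimension term minus a weighted height. One modulo operation per relay achieves the region with random Construction A lattices. A strong converse holds for every lattice chain whose shaping lattices are good for quantization. We also determine the larger region available when relays do not reduce their combinations modulo the coarsest lattice, and we characterize when GCCF is optimal. As an application, we obtain the exact sum capacity of a class of two-hop networks in which GCCF loses an amount that grows without bound with the number of users.

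## I. Introduction

Compute-and-forward (CF) [1] lets a relay decode an integer combination of the codewords that interfere at its antenna. It relies on nested lattice codes [2], whose algebraic structure survives the superposition in the channel.

Later work enlarged the set of decodable rates. Unequal shaping lattices and powers were studied in [3], [4], successive decoding of real-valued combinations in [5], and simultaneous decoding in [6], [7]. Other work addressed the links that leave the relays. Slepian–Wolf binning of a computed equation was considered in [8], and lossy compression of computed equations in [9].

Tan and Yuan [10] removed redundancy among the computed combinations by one quantization and one modulo operation per relay. Cheng, Yuan, and Tan [11] used several such operations and obtained the GCCF region, which to our knowledge is the best available for this lossless problem. They showed that it has the least possible total rate. They also showed that it equals the Slepian–Wolf (SW) region [12] for two users or a common shaping lattice. A three-user example in [11] shows that the SW region can be larger, but neither its form nor a scheme attaining it is given [11, Remark 4].

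In this paper, we determine the SW region for every number of users $L$, every nonsingular coefficient matrix, and every nesting order (Theorems 1 and 2). The region depends on the sizes of the integer coefficients as well as on their ranks. A relay to which GCCF assigns an arbitrarily large rate may need no rate at all. We also treat relays that omit the reduction modulo the coarsest lattice, which gives a strict gain even for two users with a common shaping lattice. Theorem 3 compares both regions with GCCF, and Theorem 5 gives an end-to-end gain that meets the cut-set bound.

Several ideas come from earlier work. The closest entropy calculation is that of Zhu and Gastpar [13], for the integer sum of two codewords of nested linear codes. Sorting competing codewords by linear dependence is central to [6], [7]. Our counting argument is in the style of the mean value formula of Rogers [14] and its version for lifted codes [15]. Heights of subspaces are due to Schmidt [16], and linear binning is classical [17]. Lemmas 1–3 adapt standard arguments from [2], [18].

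Section II sets up the model. Section III presents the compression scheme, and Section IV proves its optimality and compares it with GCCF. Section V treats two-hop networks, and Section VI concludes. The longer proofs are in the appendices.

## II. Preliminaries

### A. System Model

There are $L\ge2$ transmitters and $L$ receivers, which act as relays. Transmitter $l$ sends $x_l/\beta_l\in\mathbb R^n$, where $\beta_l>0$, with power $p_l\le P_l$. Receiver $m$ observes

$$y_m=\sum_{l=1}^L h_{ml}\,x_l/\beta_l+z_m,\qquad z_m\sim\mathcal N(0,I_n),\tag{1}$$

with independent noises. Write $\mathcal I_L=\{1,\dots,L\}$, $\bar S=\mathcal I_L\setminus S$, and $R(S)=\sum_{m\in S}R_m$. Logarithms are to base 2. Limits are taken as $n\to\infty$ with the channel, coefficients, and rates fixed.

### B. Nested Lattice Codes

Let $\Lambda_1\subseteq\dots\subseteq\Lambda_{2L}$ be lattices in $\mathbb R^n$, with Voronoi cells $\mathcal V_k$. Transmitter $l$ uses the shaping lattice $\Lambda_{s(l)}$ and the coding lattice $\Lambda_{c(l)}$, where $s(l)<c(l)$. The $2L$ indices $s(l),c(l)$ are distinct, but consecutive lattices may coincide.

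Fix levels $0=\tau_1\le\dots\le\tau_{2L}$ and put

$$r_{\mathrm v,k}=\tau_{k+1}-\tau_k,\qquad r_l=\tau_{c(l)}-\tau_{s(l)},\qquad \omega_l=2^{2\tau_{s(l)}},\qquad \sigma_l^2=\frac1{2\pi e\,\omega_l}.$$

Sums over $k$ run from $1$ to $2L-1$. Call a sequence of chains *admissible* if

$$\mathrm{Vol}(\mathcal V_k)=2^{-n\tau_k+o(n)}\quad\text{for all }k\tag{2}$$

and the second moment per dimension of each $\Lambda_{s(l)}$ tends to $\sigma_l^2$. The latter condition says that the shaping lattices are good for quantization, as assumed in [11]. The choice $\tau_1=0$ only fixes a common scale for the lattices and the $\beta_l$.

For achievability we use the following *ensemble*. Let $\eta=1/n$, let $\gamma$ be a prime in $[n^{2L},2n^{2L}]$, and let $\mu_k=\lfloor n(\log n-\tau_k)/\log\gamma\rfloor$. Draw $\Phi$ uniformly from the full-rank matrices in $\mathbb F_\gamma^{\mu_1\times n}$, let $\Phi_k$ be its first $\mu_k$ rows, and set

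$$\Lambda_k=\eta\,\{z\in\mathbb Z^n:\Phi_kz\equiv0\pmod\gamma\}.\tag{3}$$

This is the Construction A chain of [11], with base lattice $\eta\gamma\mathbb Z^n$ and a full-rank generator, written in parity-check form. Its volumes are $\eta^n\gamma^{\mu_k}=2^{-n\tau_k+O(\log n)}$.

**Lemma 1.** *There are sets of chains, of ensemble probability tending to one, such that every sequence drawn from them is admissible.*

Hence any limit that holds for all admissible sequences holds in probability over the ensemble. Lemmas 1–3 are proved in Appendix A.

### C. Encoding at Transmitters

The message of transmitter $l$ is a uniform codeword $t_l\in\Lambda_{c(l)}\cap\mathcal V_{s(l)}$, of rate $r_l$. Let $\mathcal W$ be the set of message tuples. The dither $d_l$ is uniform on $\mathcal V_{s(l)}$ and known to all nodes. All messages and dithers are independent, and

$$x_l=(t_l-d_l)\bmod\Lambda_{s(l)}.$$

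The $x_l$ are then independent and uniform on their Voronoi cells, and $p_l\beta_l^2=\sigma_l^2$ in the limit. Let $X=[x_1,\dots,x_L]$ and $D=[d_1,\dots,d_L]$. Given $D$, the matrix $X$ is in bijection with the message tuple.

Put $\Omega=\mathrm{diag}(\omega_1,\dots,\omega_L)$. For $0<\epsilon<1$, define

$$\mathcal T_\epsilon=\Big\{Y\in\mathbb R^{n\times L}:\ (1-\epsilon)I\preceq\tfrac{2\pi e}{n}\,\Omega^{1/2}Y^{\mathsf T}Y\,\Omega^{1/2}\preceq(1+\epsilon)I\Big\}.\tag{4}$$

**Lemma 2.** *For every admissible sequence, $\Pr\{X\in\mathcal T_\epsilon\}\to1$.*

### D. Computation at Receivers

Let $A\in\mathbb Z^{L\times L}$ be nonsingular, with rows $a_m^{\mathsf T}$. Receiver $m$ quantizes $\alpha_my_m+Da_m$ to the finest coding lattice that occurs in its combination. Its target is

$$\tilde v_m=(X+D)a_m\in\Lambda_{2L}.\tag{5}$$

The effective noise variance is

$$N_m=\min_\alpha\Big\{\alpha^2+\sum_l(\alpha h_{ml}-a_{ml}\beta_l)^2p_l\Big\},$$

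and $\alpha_m$ is the minimizer. The ensemble supports the computation rates of [3], [11].

**Lemma 3.** *Every receiver recovers $\tilde v_m$, with vanishing ensemble-average error probability, if*

$$r_l<\tfrac12\log\frac{p_l\beta_l^2}{N_m}\quad\text{whenever }a_{ml}\ne0.\tag{6}$$

### E. Compression at Receivers

We consider two models.

- In the *reduced* model, which is that of [11], receiver $m$ keeps $v_m=\tilde v_m\bmod\Lambda_1$. We put $\Lambda_0=\Lambda_1$.
- In the *unreduced* model, it keeps $v_m=\tilde v_m$, as in [5]. We put $\Lambda_0=\{0\}$.

A compression code maps each $(v_m,D)$ to an index with at most $2^{nR_m}$ values. The destination must recover all messages from the indices and $D$, with vanishing error probability. Write $v_S=(v_m)_{m\in S}$.

Let $\mathcal L_k=\{l:s(l)\le k<c(l)\}$, and define

$$\begin{aligned}
K_S&=\{u\in\mathbb R^L:a_m^{\mathsf T}u=0\text{ for all }m\notin S\},\\
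W_{S,k}&=\{u\in K_S:u_l=0\text{ whenever }c(l)\le k\},\\
V_{S,k}&=\{u\in K_S:u_l=0\text{ whenever }l\notin\mathcal L_k\}.
\end{aligned}$$

Note that $K_S=W_{S,1}\supseteq W_{S,2}\supseteq\cdots$. For large $\gamma$, the GCCF region [11, Theorem 4] is given by $R(S)\ge f(S)$ for all $S$, where

$$f(S)=\sum_k r_{\mathrm v,k}\big(|\mathcal L_k|-\mathrm{rank}\,A(\bar S,\mathcal L_k)\big)=\sum_k r_{\mathrm v,k}\dim V_{S,k}.\tag{7}$$

## III. Proposed Compression Scheme

### A. Counting Indistinguishable Codewords

A subspace $U\subseteq\mathbb R^L$ is *rational* if it is spanned by integer vectors. Let the columns of $B$ be a $\mathbb Z$-basis of $U\cap\mathbb Z^L$. The *weighted height* of $U$ is

$$\mathrm{ht}(U)=\tfrac12\log\det(B^{\mathsf T}\Omega B),\qquad\mathrm{ht}(\{0\})=0.\tag{8}$$

Define

$$g_S(U)=\sum_k r_{\mathrm v,k}\dim(U\cap W_{S,k}),\qquad\varphi_S(U)=g_S(U)-\mathrm{ht}(U),\tag{9}$$

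$$F^{\mathrm r}(S)=\max_{U\text{ rational}}\varphi_S(U),\qquad F^{\mathrm u}(S)=\max_{U\subseteq K_S\text{ rational}}\varphi_S(U).\tag{10}$$

Both maxima are nonnegative, and only finitely many $U$ matter. Indeed, $\varphi_S(U)\ge0$ forces $\mathrm{ht}(U)\le L\tau_{2L}$. By the Cauchy–Binet formula and $\omega_l\ge1$, this bounds the maximal minors of $B$, which are integers and determine $U$.

From now on, $F$ means $F^{\mathrm r}$ in the reduced model and $F^{\mathrm u}$ in the unreduced model.

For a given $D$, two message tuples yield the same $v_{\bar S}$ exactly when their matrices $X$ differ by an element of

$$\Gamma_S=\{\Delta\in\Lambda_{c(1)}\times\dots\times\Lambda_{c(L)}:\ \Delta a_m\in\Lambda_0\text{ for all }m\notin S\}.$$

Let $N_S(Y)=|(Y+\Gamma_S)\cap\mathcal T_\epsilon|$.

**Lemma 4.** *Averaged over the ensemble and over $X$,*

$$\mathrm E\big[N_S(X)\,\mathbf 1\{X\in\mathcal T_\epsilon\}\big]\le2^{n(F(S)+2L\epsilon)+o(n)}.\tag{11}$$

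The proof is in Appendix B. It shows that differences $\Delta$ with row space $U$ contribute at most about $2^{n\varphi_S(U)}$ to the count.

### B. Design of the Compression Function

Put $\Lambda_0'=\Lambda_0+\eta\gamma\mathbb Z^n$, so that $\Lambda_{2L}/\Lambda_0'$ is a vector space over $\mathbb F_\gamma$. For each $m$, independently draw a uniform linear map from this space to $\mathbb F_\gamma^{k_m}$, where $k_m=\lfloor nR_m/\log\gamma\rfloor$. Let $\Lambda'_m\subseteq\Lambda_{2L}$ be the lattice corresponding to its kernel. Receiver $m$ forwards

$$\delta_m=v_m\bmod\Lambda'_m,\tag{12}$$

which takes at most $2^{nR_m}$ values. The destination looks for the unique message tuple whose matrix lies in $\mathcal T_\epsilon$ and is consistent with every $\delta_m$.

**Theorem 1.** *In either model, suppose that $R(S)>F(S)$ for every nonempty $S\subseteq\mathcal I_L$. For small enough $\epsilon$, the error probability of (12), averaged over the ensemble and the $\Lambda'_m$, tends to zero.*

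*Proof.* By Lemmas 1 and 2, we may assume that $X\in\mathcal T_\epsilon$. Consider a different message tuple with matrix $X+\Delta\in\mathcal T_\epsilon$, and let $S=\{m:\Delta a_m\notin\Lambda_0\}$. Then $\Delta\in\Gamma_S$.

We first show that $S\neq\emptyset$. In the unreduced model this holds because $A$ is nonsingular. In the reduced model, $S=\emptyset$ would place the columns of both $(\det A)\Delta$ and $\gamma\Delta$ in $\Lambda_1$. For large $n$ we have $\gcd(\det A,\gamma)=1$, so the columns of $\Delta$ would lie in $\Lambda_1$, which is contained in every shaping lattice. The two message tuples would then coincide. This argument also shows that $(v_1,\dots,v_L,D)$ always determines the messages.

For $m\in S$ we have $\Delta a_m\notin\Lambda_0'$. In the unreduced model this is because $\Delta a_m$ is nonzero and has entries of size $O(\sqrt n)$, which is less than $\eta\gamma$. The wrong tuple therefore passes all tests with probability

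$$\prod_{m\in S}\gamma^{-k_m}\le\gamma^L2^{-nR(S)}.$$

By Lemma 4, the average error probability is at most

$$o(1)+\sum_{S\ne\emptyset}\gamma^L\,2^{n(F(S)+2L\epsilon-R(S))+o(n)}.$$

This tends to zero when $\epsilon$ is small. ∎

**Remark 1.** The scheme needs no time sharing and no coding across blocks. Unlike GCCF, it allows a vanishing error probability, as the SW theorem and the computation step already do. Its decoder is an exhaustive search.

## IV. Compression Rate Region

### A. Distributed Source Coding

The next theorem shows that Theorem 1 cannot be improved, either by another compression rule or by another admissible chain.

**Theorem 2.** *The following hold in either model.*

1. *For every admissible sequence of chains and every compression code, if $R(S)<F(S)$ for some $S$, then the probability of correct recovery tends to zero.*
2. *For every $S$, in probability over the ensemble,*
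$$\tfrac1nH(v_S\mid v_{\bar S},D)\to F(S).\tag{13}$$

*Consequently, the optimal compression rate region is*

$$\{(R_1,\dots,R_L):\ R(S)\ge F(S)\text{ for all }S\subseteq\mathcal I_L\}.\tag{14}$$

The proof is in Appendix C.

**Remark 2.** The left side of (13) is nondecreasing and supermodular in $S$, and vanishes at $S=\emptyset$. The same is therefore true of $F$, and (14) is a contra-polymatroid. Its vertices are the increments of $F$ along orderings of $\mathcal I_L$ [19]. In particular, every constraint in (14) is tight somewhere in the region.

### B. Relation to GCCF

A *coordinate subspace* is one spanned by standard basis vectors.

**Theorem 3.** *For every $S\subseteq\mathcal I_L$,*

$$f(S)-|S|\sum_{m\notin S}\log\|a_m\|\ \le\ F^{\mathrm u}(S)\ \le\ F^{\mathrm r}(S)\ \le\ f(S).\tag{15}$$

*Moreover:*

1. *$F^{\mathrm r}(S)=f(S)$ if and only if $\varphi_S(U)=f(S)$ for some coordinate subspace $U$.*
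2. *$F^{\mathrm u}(S)=f(S)$ if and only if $f(S)$ equals the total rate of those transmitters $l$ with $a_{ml}=0$ for all $m\notin S$.*

The proof is in Appendix D. For $S=\mathcal I_L$, all terms in (15) equal $\sum_lr_l$, in agreement with [11, Theorem 5].

**Corollary 1.** *Suppose that $A$ has no zero entry, and that $|\mathcal L_k|\ge2$ for some $k$ with $r_{\mathrm v,k}>0$. Then the unreduced region strictly contains the GCCF region.*

*Proof.* Take $|S|=L-1$. Then $\dim V_{S,k}\ge|\mathcal L_k|-1\ge1$, so $f(S)>0$. The total rate in part 2 of Theorem 3 is zero, so $F^{\mathrm u}(S)<f(S)$. Remark 2 completes the proof. ∎

### C. Examples

*1) Example 1.* Let $L=2$, let both transmitters use the same lattice pair of rate $r$, and let the entries of $a_2$ be coprime. Then

$$F^{\mathrm u}(\{1\})=(r-\log\|a_2\|)^+,\qquad F^{\mathrm r}(\{1\})=f(\{1\})=r.$$

For $a_2=(1,1)^{\mathsf T}$, the unreduced sum thus has entropy rate $\min\{2r,\,r+\frac12\}$. This is the lattice counterpart of the formula in [13], and we claim no novelty for this special case.

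*2) Example 2.* Let $L=3$, let $a\ge1$ be an integer, and take

$$A=\begin{bmatrix}0&0&1\\1&0&0\\0&1&a\end{bmatrix}.$$

Transmitter 1 has shaping lattice $\Lambda_1$. Transmitters 2 and 3 share a shaping lattice at level $\tau$ and a coding lattice at level $\tau+r$. For $S=\{1\}$, the space $K=K_S$ is spanned by $(0,a,-1)^{\mathsf T}$, and $f(S)=r$.

If $K\not\subseteq U$, then $g_S(U)=0$ and $\varphi_S(U)\le0$. If $K\subseteq U$, then $g_S(U)=\tau+r$. In the inner product given by $\Omega$, the projection of $\mathbb Z^3$ orthogonal to $K$ is the rectangular lattice $\mathbb Z\oplus\xi\mathbb Z$, with $\xi=2^\tau/\sqrt{1+a^2}$. The least covolume of its sublattices, including the zero sublattice, is $\min\{1,\xi\}$. Since $\mathrm{ht}(K)=\tau+\frac12\log(1+a^2)$, we obtain

$$F^{\mathrm r}(\{1\})=\Big(r-\min\big\{\tau,\ \tfrac12\log(1+a^2)\big\}\Big)^+.\tag{16}$$

So in the model of [11], for any $r$, large $\tau$ and $a$ reduce the rate required of receiver 1 from $r$ to zero.

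**Remark 3.** Theorem 7 of [11] (arXiv version) states that GCCF attains the SW region when no dither is used. Example 2 shows that this does not hold in general. Take $r>0$, $a>4\cdot2^r$, and $2^\tau>4(1+a)$, and put $\varrho=\sqrt{n/(2\pi e)}$.

With high probability, each $\Lambda_k$ has minimum distance at least $(1-o(1))2^{-\tau_k}\varrho$. This is the first-moment bound in the proof of Lemma 3, applied to a ball about the origin. By Lemma 2, more than half of the torus $\mathbb R^n/\Lambda_{s(2)}$ lies within $(1+o(1))2^{-\tau}\varrho$ of zero. The sum of such a set with itself is the whole torus, so the covering radius of $\Lambda_{s(2)}$ is at most $(2+o(1))2^{-\tau}\varrho$.

Codeword differences $\Delta_2,\Delta_3$ therefore have norm at most $(4+o(1))2^{-\tau}\varrho$. If $\Delta_2+a\Delta_3\in\Lambda_1$, the condition on $\tau$ forces $\Delta_2=-a\Delta_3$, and the condition on $a$ then forces $\Delta_3=0$. Hence $(v_2,v_3)$ determines all messages, even when $D=0$. This gives $H(v_1\mid v_2,v_3)=0<nf(\{1\})$.

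The argument in [11] treats the quantize-and-modulo components as additive, which overlooks carries between levels. None of our proofs uses that argument.

## V. Performance in Two-Hop Relay Networks

### A. Achievable Rates

Let receiver $m$ be connected to the destination by a noiseless link of capacity $C_m>0$. Common randomness is allowed, and sets of achievable rates are taken to be closed.

**Theorem 4.** *If $p_l\le P_l$ for all $l$, condition (6) holds, and $C(S)\ge F^{\mathrm u}(S)$ for all $S$, then $(r_1,\dots,r_L)$ is achievable.*

*Proof.* Multiply all $\beta_l$ by a factor slightly above one. This preserves (6) and leaves slack in the power constraints. Use the first hop for only a fraction $1-\delta$ of the time, so that the link rates per channel use strictly exceed the bounds $F^{\mathrm u}(S)$. Apply Lemmas 1 and 3 and Theorem 1, and let $\delta\to0$. ∎

By (15), this includes every rate tuple obtained from (6) and the GCCF region.

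### B. Sum Capacity

Suppose that the channel matrix $\mathbf H$ is a nonsingular integer matrix and that $P_l=P$ for all $l$. Suppose also that a row $h_j$ of largest norm has coprime entries, and that $P\ge\|h_j\|^{2(L-1)}$. Put

$$r=\tfrac12\log(P+\|h_j\|^{-2}),\qquad C^*=\tfrac12\log(1+P\|h_j\|^2)=r+\log\|h_j\|.$$

Let $F_r$ be the function $F^{\mathrm u}$ for $A=\mathbf H$ and a common lattice pair of rate $r$. Thus $\Omega=I$ and

$$F_r(S)=\max_{U\subseteq K_S\text{ rational}}\{r\dim U-\mathrm{ht}(U)\}.$$

Let $J=\mathcal I_L\setminus\{j\}$, and define

$$\mathcal B=\{(C_m)_{m\in J}:\ C(S)\ge F_r(S)\text{ for all }S\subseteq J,\ \ C(J)=Lr-C^*\}.$$

**Theorem 5.** *The set $\mathcal B$ is nonempty. If $C_j\ge C^*$ and $(C_m)_{m\in J}\in\lambda\mathcal B$ for some $0<\lambda\le1$, then the sum capacity is*

$$C(J)+\tfrac12\log(1+P\|h_j\|^2).\tag{17}$$

*For every choice of coefficients, powers, scaling factors, and nesting order, the GCCF sum rate of [11] is at most*

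$$C(J)+\tfrac12\log\big(1+P\max_lh_{jl}^2\big).\tag{18}$$

*Proof.* Since $h_j$ has coprime entries, the lattice of integer vectors orthogonal to it has covolume $\|h_j\|$. Hence $U=K_J$ gives the value $(L-1)r-\log\|h_j\|$. Proper subspaces of $K_J$ give at most $(L-2)r$, which is smaller because $r>(L-1)\log\|h_j\|$. Thus $F_r(J)=Lr-C^*$, and $\mathcal B\ne\emptyset$ by Remark 2.

The line $K_{\{m\}}$ contains a nonzero vector of cofactors of norm at most $\|h_j\|^{L-1}$. So $F_r(\{m\})>0$, and all points of $\mathcal B$ have positive coordinates.

Consider first $\lambda=1$. For $S\subseteq J$, supermodularity gives

$$F_r(S\cup\{j\})-F_r(S)\le F_r(\mathcal I_L)-F_r(J)=C^*.$$

All link constraints of Theorem 4 therefore hold. With $A=\mathbf H$, full power, and equal $\beta_l$, the right side of (6) is $\frac12\log(P+\|h_m\|^{-2})\ge r$. Every common rate below $r$ is thus achievable, so the sum rate $Lr=C(J)+C^*$ is achievable.

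For $\lambda<1$, use this scheme for a fraction $\lambda$ of the time. In the remaining time, receiver $j$ alone decodes new messages at its multiple-access sum capacity $C^*$ and forwards them. The total is again (17).

For the converse, give $y_j$ to the destination. The inputs are independent given the common randomness, so $y_j$ carries at most $nC^*$ bits about the messages. The other links carry at most $nC(J)$ bits. Fano's inequality gives (17).

It remains to prove (18). For GCCF with any matrix $A$, the constraint $C(J)\ge f(J)$ reads

$$\sum_lr_l\le C(J)+\sum_kr_{\mathrm v,k}\,\mathrm{rank}\,A(\{j\},\mathcal L_k).$$

The last sum is the length of the union of the intervals $[\tau_{s(l)},\tau_{c(l)}]$ over those $l$ with $a_{jl}\ne0$ and $r_l>0$. Put $\tau^*=-\frac12\log(2\pi eN_j)$. For each such $l$, the computation constraint gives $\tau_{c(l)}\le\tau^*$. Keeping only the $l$-th term in the definition of $N_j$ gives

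$$N_j\ge\frac{a_{jl}^2\beta_l^2p_l}{1+p_lh_{jl}^2},\qquad\text{so}\qquad\tau^*-\tau_{s(l)}\le\tfrac12\log(1+Ph_{jl}^2).$$

All these intervals therefore lie in one interval of length $\frac12\log(1+P\max_lh_{jl}^2)$. ∎

For example, take $\mathbf H=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$, $P\ge2$, and $C_2\ge\frac12\log(1+2P)$. The sum capacity is

$$C_1+\tfrac12\log(1+2P)\qquad\text{for }0<C_1\le\tfrac12\log\tfrac{1+2P}4,$$

while GCCF gives at most $C_1+\frac12\log(1+P)$. For an $L\times L$ Hadamard matrix, the gap between (17) and (18) is $\frac12\log\frac{1+LP}{1+P}$, which tends to $\frac12\log L$ as $P\to\infty$.

## VI. Conclusion

We determined the optimal compression rate region for the combinations computed in dithered CF, with and without reduction modulo the coarsest lattice. The region is governed by heights of rational subspaces, and one modulo operation per relay attains it. It contains the GCCF region, can exceed it by an arbitrarily large amount, and yields the sum capacity of a class of two-hop networks.

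Two questions remain open. One is whether the region can be attained with an efficient decoder. The other is to determine the corresponding zero-error region.

## Appendix A: Proofs of Lemmas 1–3

We use two elementary facts throughout the appendices.

First, a ball of squared radius $N\rho$ in $\mathbb R^N$ has volume at most $(2\pi e\rho)^{N/2}$, with equality up to a factor $2^{o(N)}$. Comparison with cubes of side $\eta$ shows that, for fixed $\rho>0$, a ball of squared radius $n\rho$ in $\mathbb R^n$ contains $\eta^{-n}(2\pi e\rho)^{n/2}2^{o(n)}$ points of $\eta\mathbb Z^n$. This is uniform in the center.

Second, let $\Pr_0$ and $\mathrm E_0$ refer to a matrix $\Phi$ with independent uniform entries. Such a matrix has full rank with probability at least $1/2$. Hence $\mathrm E\le2\mathrm E_0$ for nonnegative functions of $\Phi$.

*Proof of Lemma 1.* The second moment of $\Lambda_k$ is the mean of $\frac1n\mathrm{dist}(y,\Lambda_k)^2$ over $y\in[0,\eta\gamma)^n$. Fix $y$, put $\rho=(1+\epsilon)2^{-2\tau_k}/(2\pi e)$, and let $M$ count the points of $\Lambda_k$ within distance $\sqrt{n\rho}$ of $y$.

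If this ball meets $\eta\gamma\mathbb Z^n$, then $M\ge1$. Otherwise its grid points, divided by $\eta$, are nonzero and distinct modulo $\gamma$. Thus $\mathrm E_0M=(1+\epsilon)^{n/2}2^{o(n)}$. Each grid point is proportional modulo $\gamma$ to fewer than $\gamma$ of them, and non-proportional points have independent membership events. Hence $\mathrm{Var}_0M\le\gamma\,\mathrm E_0M$, and $\Pr_0\{M=0\}$ is exponentially small by Chebyshev's inequality.

The distance from $y$ to $\Lambda_k$ never exceeds $\eta\gamma\sqrt n$, which is polynomial in $n$. The mean second moment is therefore at most $\rho+o(1)$, for every $\epsilon$. Every second moment is at least $\mathrm{Vol}(\mathcal V_k)^{2/n}/(2\pi e)$, by comparison with a ball. These two bounds give convergence in probability to $2^{-2\tau_k}/(2\pi e)$, which implies the lemma. ∎

*Proof of Lemma 2.* By (2) and the volume bound for balls, $\Pr\{\|x_l\|^2\le(1-\delta)n\sigma_l^2\}\to0$ for every $\delta>0$. Since $\mathrm E\|x_l\|^2/n\to\sigma_l^2$, it follows that $\|x_l\|^2/n\to\sigma_l^2$ in probability. So the event

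$$\mathcal E_\delta=\{\|x_l\|^2\le(1+\delta)n\sigma_l^2\text{ for all }l\}$$

has probability tending to one.

On $\mathcal E_\delta$, the density of $X$ is at most $e^{nL\delta/2+o(n)}$ times that of a Gaussian matrix with independent columns $\mathcal N(0,\sigma_l^2I_n)$. By Chernoff bounds, the Gaussian matrix lies outside $\mathcal T_\epsilon$ with probability at most $e^{-cn}$ for large $n$, where $c=c(\epsilon)>0$. Take $\delta<c/L$. ∎

*Proof of Lemma 3.* Let $k=\max\{c(l):a_{ml}\ne0\}$. Condition (6) says that $2\pi eN_m2^{2\tau_k}<1$. The receiver errs only if a nonzero point of $\Lambda_k$ lies within distance $\|z'\|$ of

$$z'=\alpha_mz_m+\sum_l(\alpha_mh_{ml}/\beta_l-a_{ml})x_l.$$

First replace $X$ by the Gaussian matrix above, independent of $\Phi$. Then $z'\sim\mathcal N(0,N_mI_n)$, and $\|z'\|^2\le(1+\epsilon)nN_m$ except with exponentially small probability. In that case, each competing grid point is nonzero modulo $\gamma$ and lies in $\Lambda_k$ with probability at most $2\gamma^{-\mu_k}$. The expected number of competitors is at most

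$$\big(2\pi e(1+\epsilon)N_m2^{2\tau_k}\big)^{n/2}2^{o(n)},$$

which is exponentially small for small $\epsilon$.

The density comparison on $\mathcal E_\delta$ is uniform over the ensemble, since the volumes are deterministic. For small $\delta$ it transfers the conclusion to the true $X$. ∎

## Appendix B: Proof of Lemma 4

Give $\mathbb R^L$ the inner product $u^{\mathsf T}\Omega u'$. Give matrices the norm $\|Y\|_\Omega^2=\mathrm{tr}(Y\Omega Y^{\mathsf T})$. For a subspace $U$, let $Y_U$ be the result of projecting each row of $Y$ orthogonally onto $U$. By (4),

$$\|Y_U\|_\Omega^2\le\frac{n(1+\epsilon)\dim U}{2\pi e}\qquad\text{for all }Y\in\mathcal T_\epsilon\text{ and all }U.\tag{19}$$

Fix a deterministic $Y\in\mathcal T_\epsilon$. We bound $\mathrm E_0N_S(Y)$ by sorting the differences $\Delta$ according to their row space $U$. Write $q=\dim U$.

*Step 1: ranks.* If $Y+\Delta\in\mathcal T_\epsilon$ and $\Delta\in\Gamma_S$, then $Z=\Delta/\eta$ is an integer matrix with entries at most $2n^{3/2}$ in absolute value. Since $U$ is spanned by at most $L$ rows of $Z$, only polynomially many $U$ occur.

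For a fixed integer matrix $E$, the nonzero minors of $ZE$ have order at most $L$ and size $O(n^{3L/2})$. For large $n$ they are smaller than $\gamma$. Hence $ZE$ has the same rank over $\mathbb F_\gamma$ as over $\mathbb Q$.

*Step 2: probability of membership.* Let $E_k$ have as columns the $a_m$ with $m\notin S$ and the standard basis vectors $e_l$ with $c(l)\le k$. Then

$$\mathrm{rank}(ZE_k)=q-\dim(U\cap W_{S,k}).$$

In the reduced model, $\Delta\in\Gamma_S$ if and only if two conditions hold modulo $\gamma$:

- the first $\mu_{2L}$ rows of $\Phi$ annihilate $Z$;
- for each $k$, rows $\mu_{k+1}+1,\dots,\mu_k$ of $\Phi$ annihilate $ZE_k$.

The rows of $\Phi$ are independent under $\Pr_0$, so Step 1 gives

$$\Pr\nolimits_0\{\Delta\in\Gamma_S\}=\gamma^{-q\mu_1+\sum_k(\mu_k-\mu_{k+1})\dim(U\cap W_{S,k})}=\eta^{nq}\,2^{ng_S(U)+O(\log n)}.\tag{20}$$

In the unreduced model, (20) remains an upper bound, and the probability is zero unless $U\subseteq K_S$.

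*Step 3: number of candidates.* Choose a basis $b_1,\dots,b_q$ of $U\cap\mathbb Z^L$ in echelon form. Thus each $b_i$ is nonzero in some coordinate where $b_1,\dots,b_{i-1}$ vanish. As $\omega_l\ge1$, the Gram–Schmidt lengths satisfy $\ell_i\ge1$. Their product is $2^{\mathrm{ht}(U)}$.

The sum of a nonnegative unimodal function over a translate of $\mathbb Z$ is at most its maximum plus its integral. Summing over $z_1,z_2,\dots,z_q$ in this order gives, for every $y\in U$,

$$\sum_{z\in\mathbb Z^q}\exp\Big(-\pi e\Big\|y+\eta\sum_iz_ib_i\Big\|_\Omega^2\Big)\le\prod_{i=1}^q\Big(1+\frac1{\sqrt e\,\eta\ell_i}\Big).\tag{21}$$

If $\Delta$ has its rows in $U$ and $Y+\Delta\in\mathcal T_\epsilon$, then (19) gives

$$1\le\exp\big(nq(1+\epsilon)/2-\pi e\|Y_U+\Delta\|_\Omega^2\big).$$

Sum this over all $\Delta$ with rows in $\eta(U\cap\mathbb Z^L)$, and apply (21) to each of the $n$ rows. The number of candidates with row space $U$ is at most

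$$e^{nq\epsilon/2}\,\eta^{-nq}\prod_{i=1}^q\big(\ell_i^{-1}+\sqrt e\,\eta\big)^n\le2^{nL\epsilon}\,\eta^{-nq}\big(2^{-\mathrm{ht}(U)}+3^L\eta\big)^n.\tag{22}$$

This bound is uniform in $U$, including subspaces whose height grows with $n$.

*Step 4: summation.* Multiply (20) and (22). Since $g_S(U)\le L\tau_{2L}$ and $\eta=1/n$, each $U$ allowed in the model contributes at most

$$2^{nL\epsilon+O(\log n)}\big(2^{F(S)}+O(1/n)\big)^n.$$

There are polynomially many $U$. Hence, uniformly in $Y\in\mathcal T_\epsilon$,

$$\mathrm E\,N_S(Y)\le2^{n(F(S)+L\epsilon)+O(\log n)}.\tag{23}$$

*Step 5: dependence of $X$ on the chain.* Given the chain, the density of $X$ is at most the deterministic number $1/\prod_l\mathrm{Vol}(\mathcal V_{s(l)})$. The set $\mathcal T_\epsilon$ does not depend on the chain, and it lies in a product of balls of squared radii $(1+\epsilon)n\sigma_l^2$. Therefore

$$\mathrm E\big[N_S(X)\mathbf 1\{X\in\mathcal T_\epsilon\}\big]\le\frac{\int_{\mathcal T_\epsilon}\mathrm E\,N_S(Y)\,dY}{\prod_l\mathrm{Vol}(\mathcal V_{s(l)})}\le(1+\epsilon)^{nL/2}\,2^{o(n)}\sup_{Y\in\mathcal T_\epsilon}\mathrm E\,N_S(Y).$$

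Together with (23), this proves (11). ∎

## Appendix C: Proof of Theorem 2

Fix an admissible sequence. Let $M_S(D)$ be the number of values of $v_{\bar S}$ produced by message tuples with $X\in\mathcal T_\epsilon$. We claim that

$$\mathrm E_D\,M_S(D)\le|\mathcal W|\,2^{-n(F(S)-L\epsilon)+o(n)}.\tag{24}$$

Let $U$ attain the maximum in (10), and let $q=\dim U$. The subspaces $U\cap W_{S,k}$ are rational and nested. Hence $U\cap\mathbb Z^L$ has a basis $b_1,\dots,b_q$ that contains a basis of each of them. Put $\kappa_i=1+|\{k:b_i\in W_{S,k}\}|$. Then

$$\sum_i\tau_{\kappa_i}=\sum_kr_{\mathrm v,k}\,|\{i:\kappa_i>k\}|=g_S(U).$$

Define

$$\Gamma_U=\Big\{\sum_{i=1}^q\lambda_ib_i^{\mathsf T}:\ \lambda_i\in\Lambda_{\kappa_i}\Big\}.$$

We check that $\Gamma_U\subseteq\Gamma_S$. If $\kappa_i\ge2$, then $b_i\in K_S$, and $b_i$ is supported on indices with $c(l)\ge\kappa_i$. So $\lambda_ib_i^{\mathsf T}\in\Gamma_S$. The case $\kappa_i=1$ occurs only in the reduced model, where $\lambda_i\in\Lambda_1=\Lambda_0$ gives the same conclusion.

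Measure volumes with the norm $\|\cdot\|_\Omega$. The group $\Gamma_U$ is a full lattice in the space of matrices with rows in $U$. Its fundamental parallelepiped $\mathcal P$ has volume

$$2^{n\,\mathrm{ht}(U)}\prod_i\mathrm{Vol}(\mathcal V_{\kappa_i})=2^{-nF(S)+o(n)}.$$

By (19), the projection of $\mathcal T_\epsilon$ onto the orthogonal complement of that space lies in a ball $\mathcal O$ of volume at most $(1+\epsilon)^{n(L-q)/2}\le2^{nL\epsilon}$.

Let $\Lambda_{\mathrm c}=\Lambda_{c(1)}\times\dots\times\Lambda_{c(L)}$. Given $D$, every possible $X$ lies in $\Lambda_{\mathrm c}-D$, and $v_{\bar S}$ is constant on cosets of $\Gamma_U$. Each coset that meets $\mathcal T_\epsilon$ has a representative in $\mathcal P+\mathcal O$. Thus

$$M_S(D)\le|(\Lambda_{\mathrm c}-D)\cap(\mathcal P+\mathcal O)|.$$

The dither is uniform modulo $\Lambda_{\mathrm c}$, so the right side has mean $\mathrm{Vol}(\mathcal P)\mathrm{Vol}(\mathcal O)/\mathrm{covol}(\Lambda_{\mathrm c})$. Finally,

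$$|\mathcal W|\,\mathrm{covol}(\Lambda_{\mathrm c})=\prod_l\omega_l^{n/2}\,\mathrm{Vol}(\mathcal V_{s(l)})=2^{o(n)}.$$

This proves (24).

*Part 1.* For fixed $D$ and $v_{\bar S}$, the destination has at most $2^{nR(S)}$ possible outputs. Hence

$$\Pr\{\text{correct}\}\le\Pr\{X\notin\mathcal T_\epsilon\}+2^{nR(S)}\,\mathrm E_DM_S(D)/|\mathcal W|.$$

By Lemma 2 and (24), this tends to zero when $L\epsilon<F(S)-R(S)$.

*Part 2.* In the ensemble, $(v_1,\dots,v_L,D)$ determines the message tuple $t$, as shown in the proof of Theorem 1. So

$$H(v_S\mid v_{\bar S},D)=H(t\mid v_{\bar S},D)=\mathrm E\log T,$$

where $T$ is the number of message tuples consistent with $(v_{\bar S},D)$. For any $\rho<F(S)-L\epsilon$, (24) gives

$$\Pr\{X\in\mathcal T_\epsilon,\ T\le2^{n\rho}\}\le2^{n\rho}\,\mathrm E_DM_S(D)/|\mathcal W|\to0.$$

By Lemmas 1 and 2, the normalized entropy is at least $F(S)-o(1)$ with ensemble probability tending to one.

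For the upper bound, let $\chi=\mathbf 1\{X\in\mathcal T_\epsilon\}$. When $\chi=1$, at most $N_S(X)$ typical tuples are consistent with $(v_{\bar S},D)$. Conditioning on $\chi$ and applying Jensen's inequality gives

$$H(t\mid v_{\bar S},D)\le1+\Pr\{\chi=0\}\log|\mathcal W|+\log\big(1+\mathrm E[\chi N_S(X)]\big).$$

Average over the ensemble, apply Jensen's inequality again, and use Lemmas 1, 2, and 4. As $\epsilon$ is arbitrary, the mean normalized entropy is at most $F(S)+o(1)$. The entropy is nonnegative, so this and the lower bound imply (13).

Theorem 1 and part 1 now identify the optimal region as (14). ∎

## Appendix D: Proof of Theorem 3

Let $G_k=\{u:u_l=0\text{ whenever }s(l)>k\}$. These spaces increase with $k$, and $V_{S,k}=W_{S,k}\cap G_k$.

Let $U$ be rational of dimension $q$, with basis matrix $B$. For $|I|=q$, let $p_I$ be the minor of $B$ on the rows in $I$. Put

$$\mathrm{ht}_0(U)=\max_{I:\,p_I\ne0}\ \sum_{l\in I}\tau_{s(l)}.$$

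The Cauchy–Binet formula gives $2^{2\mathrm{ht}(U)}=\sum_Ip_I^2\prod_{l\in I}\omega_l$. Hence

$$0\le\mathrm{ht}(U)-\mathrm{ht}_0(U)\le\tfrac12\log\sum_Ip_I^2.\tag{25}$$

Equality on the left requires that exactly one $p_I$ be nonzero, in which case $U$ is a coordinate subspace.

The rows of $B$ with $s(l)>k$ have rank $q-\dim(U\cap G_k)$. Any $I$ with $p_I\ne0$ contains at most this many of them. Choosing independent rows greedily, in order of decreasing $s(l)$, attains these bounds for all $k$ at once. Therefore

$$\mathrm{ht}_0(U)=\sum_kr_{\mathrm v,k}\big(q-\dim(U\cap G_k)\big).$$

It follows that

$$\begin{aligned}
g_S(U)-\mathrm{ht}_0(U)&=\sum_kr_{\mathrm v,k}\big[\dim(U\cap W_{S,k})+\dim(U\cap G_k)-q\big]\\
&\le\sum_kr_{\mathrm v,k}\dim(U\cap V_{S,k})\ \le\ f(S).
\end{aligned}\tag{26}$$

Equations (25) and (26) give $F^{\mathrm r}(S)\le f(S)$, and $F^{\mathrm u}(S)\le F^{\mathrm r}(S)$ holds by definition. They also show that $\varphi_S(U)=f(S)$ is possible only for a coordinate subspace. This proves part 1.

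The coordinate subspace indexed by $I$ lies in $K_S$ exactly when $a_{ml}=0$ for all $l\in I$ and $m\notin S$. In that case $\varphi_S(U)=\sum_{l\in I}r_l$. This proves part 2.

For the lower bound in (15), take $U=\sum_kV_{S,k}\subseteq K_S$. We have $V_{S,i}\subseteq G_k$ for $i\le k$, and $V_{S,i}\subseteq W_{S,k}$ for $i\ge k$. Thus

$$U=(U\cap W_{S,k})+(U\cap G_k)\qquad\text{for every }k,$$

and both inequalities in (26) are equalities. By (25), $f(S)-\varphi_S(U)$ is at most the logarithm of the Euclidean covolume of $U\cap\mathbb Z^L$.

Each $V_{S,k}$ is the kernel of $A(\bar S,\mathcal L_k)$, extended by zeros. If this matrix has rank $\nu$, Cramer's rule shows that the kernel is spanned by vectors of signed maximal minors of its $\nu\times(\nu+1)$ submatrices. For $\nu=0$ these are unit vectors. By the Cauchy–Binet formula and Hadamard's inequality, each such integer vector has norm at most $\prod_{m\notin S}\|a_m\|$.

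Choose $q$ independent vectors of this kind in $U$. The covolume of $U\cap\mathbb Z^L$ is at most the product of their norms. Since $q\le\dim K_S=|S|$, the lower bound in (15) follows. ∎
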